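\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Imag}{Im}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\aff}{\mathrm{aff}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
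\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Simply connected locally Nash groups of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify explicitly the simply connected locally (real) Nash groups, abelian or not, of every dimension. Each is described by a Lie algebra and four real matrices and has a chart built from one Riemann theta function. The isomorphisms are given by a system of matrix equations. We deduce the number of locally Nash structures on each simply connected Lie group, and the complete list in dimension three. We then prove that the isomorphism problem becomes strictly harder with each dimension, in the sense of Borel reducibility.
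\end{abstract}
\maketitle

\section{Introduction}

The aim of this work is to write down all simply connected locally Nash groups, each with an explicit chart, and to decide when two of them are isomorphic. This amounts to classifying the connected real algebraic groups up to isogeny (see \S\,\ref{Salg}, below).

Locally Nash manifolds go back to M.\,Shiota \cite{Shiota}. A \emph{locally Nash group} is a Lie group with an atlas in which the changes of charts and the group operations are, locally, analytic and semialgebraic. J.J.\,Madden and C.M.\,Stanton \cite{MS} showed that in dimension one the simply connected ones are given by the charts $\id$, $\exp$, $\sin$ and $\wp_{\langle 1,ai\rangle}$ on $(\RR,+)$, where $a$ matters only modulo $\QQ^*$. E.\,Baro, J.\,de Vicente and M.\,Otero \cite[Thm.\,6.2]{BVO} classified the abelian ones of dimension two. They found five types. Four come with explicit charts and with an isomorphism criterion on the parameters, and the fifth is described through simple abelian surfaces. Later, Y.\,Bao, Y.\,Chen and W.\,Hu \cite{BCH} treated abelian groups of any dimension, by an equivalence with a category of filtered vector spaces with periods. Without commutativity, E.\,Hrushovski and A.\,Pillay \cite{HP,HP2} proved that a simply connected locally Nash group covers the identity component of a real algebraic group. This leaves the algebraic groups themselves to be classified.

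Here we remove both hypotheses, on dimension and on commutativity, from the theorem of \cite{BVO}, and we keep its explicit form. Call a real Lie algebra \emph{algebraic} if it is isomorphic to the Lie algebra of a linear algebraic group defined over $\RR$. To an algebraic Lie algebra $\fn$, a positive definite matrix $Y$, two real matrices $P$ and $Q$, and a linear map $\eta$ into the centre of $\fn$, we attach a chart built from the theta function of $Y$. Our main result (Theorem\,\ref{main}) says that these charts give all simply connected locally Nash groups. Two of them are isomorphic exactly when
\[
Y'B=AY,\qquad \eta'B=\varphi\eta,\qquad P'B\equiv C_1P,\qquad Q'A\equiv C_2Q
\]
for some Lie algebra isomorphism $\varphi$ and invertible rational matrices $A,B,C_1,C_2$, the congruences being modulo rational matrices. The theorem also lists all the isomorphisms. The classification is relative to that of Lie algebras. This cannot be avoided, since every nilpotent Lie algebra occurs.

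One would like to go further and solve these equations, so as to obtain complete invariants like the class of $a$ modulo $\QQ^*$ in dimension one. We determine the Lie groups for which this is possible, and $(\RR^2,+)$ is not among them. In fact, the abelian groups of dimension $n+1$ cannot be classified by a Borel map even if all simply connected locally Nash groups of dimension $n$ are allowed as invariants (Theorem\,\ref{complexity}).

Several ingredients are known. The splitting of an algebraic group into a linear and a central part is due to M.\,Rosenlicht \cite{Rosenlicht}, and was developed by M.\,Brion \cite{Brion} and by C.\ and F.\,Sancho de Salas \cite{SS}. For the linear part we prove a real version of a theorem of G.\,Hochschild \cite{Hochschild}. For the central part we put the description of \cite{BCH} in normal form, and we use the classical theta quotients of the theory of quasi-abelian functions \cite{Severi}. The plan of the complexity proof, including the treatment of stabilisers, follows S.\,Thomas's work on torsion-free abelian groups \cite{Thomas}, which builds on \cite{AK}. Its analytic input is a theorem of D.\,Drimbe and S.\,Vaes \cite{DV}, which F.\,Calderoni \cite{Calderoni} has applied in a similar spirit to rational rotations of spheres.

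The paper is organised as follows. Section\,\ref{Sprel} collects the facts we need on algebraic groups. In \S\,\ref{Slinear} we show that a linear group with unipotent centre is determined up to isogeny by its Lie algebra (Proposition\,\ref{linear}). In \S\,\ref{Stheta} we construct the models and their charts (Proposition\,\ref{chart}). Section\,\ref{Smain} contains the main theorem. There we also show that a simply connected Lie group carries no locally Nash structure, exactly one, or continuum many (Corollary\,\ref{count}), and we give the list in dimension three (Corollary\,\ref{three}). Section\,\ref{Scomplexity} deals with the complexity of the classification, and \S\,\ref{Salg} with real algebraic groups.

\section{Preliminaries}\label{Sprel}

Except in \S\,\ref{Scomplexity}, \emph{algebraic groups are connected and defined over $\RR$}. Given such a group $H$, we write $\Lie H$ for its real Lie algebra and $Z(H)^0$ for the identity component of its centre. The Lie algebra of $Z(H)^0$ is the centre $\fz(\Lie H)$. The universal covering of $H(\RR)^0$, with its locally Nash structure, is denoted by $\widetilde H$.

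\begin{fact}[{\cite{HP,HP2}; see also \cite[\S\,1]{BVOC}}]\label{HP}
Every simply connected locally Nash group is isomorphic to $\widetilde H$ for some algebraic group $H$.
\end{fact}

We say that a Lie algebra homomorphism $\alpha:\Lie H\to\Lie H'$ is \emph{Nash} if the homomorphism $\widetilde H\to\widetilde{H'}$ that it induces is locally Nash.

\begin{lemma}\label{graph}
The homomorphism $\alpha$ is Nash if and only if its graph is the Lie algebra of an algebraic subgroup $K$ of $H\times H'$.
\end{lemma}
\begin{proof}
Let $R$ be the connected Lie subgroup of $H(\RR)\times H'(\RR)$ whose Lie algebra is the graph. If $\alpha$ is Nash, a neighbourhood of the identity in $R$ lies in an algebraic variety of dimension $\dim H$. By analytic continuation so does all of $R$, and we take for $K$ its Zariski closure. Conversely, given $K$, the projection $K\to H$ is an isogeny. Near the identity the induced homomorphism is a local inverse of this isogeny followed by $K\to H'$. So it is Nash there and, by translation, everywhere.
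\end{proof}

We will use the following consequences without further mention. The Nash isomorphisms are the maps $d\rho'\circ(d\rho)^{-1}$, where $\rho:K\to H$ and $\rho':K\to H'$ are isogenies. Nash homomorphisms restrict to algebraic subgroups and pass to algebraic quotients. If $T$ is a torus, the Nash homomorphisms $\Lie H\to\Lie T$ are the rational multiples of the differentials of the homomorphisms $H\to T$, because some power of $K\to T$ is trivial on the finite kernel of $K\to H$.

\begin{fact}\label{structure}
\emph{(1)} \cite{Rosenlicht} An algebraic group $H$ has a largest connected linear subgroup $H_\aff$. It is normal, $H/H_\aff$ is an abelian variety, and $H=H_\aff\cdot Z(H)^0$. If $H$ is abelian, then $H_\aff=W\times T$ for a unique vector group $W$ and a unique torus $T$.

\noindent\emph{(2)} \cite{Mostow} A linear algebraic group is the semidirect product of its unipotent radical $U$ and a reductive subgroup, called a Levi subgroup, which contains every central torus. Every subalgebra of $\Lie U$ is the Lie algebra of an algebraic subgroup of $U$.
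\end{fact}

To an abelian algebraic group $Z$ we attach the quadruple $(V,\fl,\fw,\Lambda)$. Here $V\supseteq\fl\supseteq\fw$ are the Lie algebras of $Z\supseteq Z_\aff\supseteq W$, and $\Lambda$ is the kernel of $\exp:V_\CC\to Z(\CC)$.

\begin{fact}[{\cite[\S\,3]{BCH}}]\label{BCH}
This construction is an equivalence between abelian algebraic groups and the quadruples in which $\Lambda$ is a discrete subgroup of $V_\CC$, invariant under conjugation, such that:

\emph{(a)} the natural map $(\Lambda\cap\fl_\CC)\otimes_\ZZ\CC\to(\fl/\fw)_\CC$ is bijective;

\emph{(b)} the image of $\Lambda$ in $(V/\fl)_\CC$ is a full lattice, on which the form $(x+iy,x'+iy')\mapsto b(y,x')-b(x,y')$ is integral for some scalar product $b$ on $V/\fl$.

\noindent The morphisms are the linear maps $V\to V'$ that send $\fl,\fw,\Lambda$ into $\fl',\fw',\Lambda'$.
\end{fact}

Multiplication by a positive integer is an isogeny of $Z$. Hence a linear isomorphism $\beta:V\to V'$ is Nash if and only if
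\begin{equation}\label{abcrit}
\beta(\fw)=\fw',\qquad \beta(\fl)=\fl',\qquad \beta(\QQ\Lambda)=\QQ\Lambda'.
\end{equation}

\section{Linear groups with unipotent centre}\label{Slinear}

We say that a linear algebraic group $N$ has \emph{unipotent centre} if $Z(N)^0$ is a vector group. We first separate such a group from the central torus.

\begin{lemma}\label{split}
Let $L$ be a linear algebraic group, and write $Z(L)^0=W\times T_0$ with $W$ a vector group and $T_0$ a torus. Then $L$ has an algebraic subgroup $N$ with $\Lie L=\Lie N\times\Lie T_0$ and $Z(N)^0=W$.
\end{lemma}
\begin{proof}
Write $L=U\rtimes M$ with $M$ a Levi subgroup. The torus $Z(M)^0$ contains $T_0$, so it is an almost direct product $T_0T_1$ for some subtorus $T_1$. Put $N:=U\rtimes([M,M]T_1)$. Then $\Lie L=\Lie N\times\Lie T_0$, and therefore $\fz(\Lie L)=\fz(\Lie N)\times\Lie T_0$. Since $W\subseteq U\subseteq N$, we get $\fz(\Lie N)=\Lie W$.
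\end{proof}

Over an algebraically closed field of characteristic zero, the correspondence between algebraic Lie algebras and groups with unipotent centre is due to Hochschild \cite{Hochschild}. We need it over $\RR$, with control of the centre.

\begin{proposition}\label{linear}
\emph{(1)} Every algebraic Lie algebra is the Lie algebra of a linear group with unipotent centre.

\noindent\emph{(2)} Let $N$ and $N'$ be linear groups with unipotent centre, and let $\alpha:\Lie N\to\Lie N'$ be a Lie algebra isomorphism. Then some Nash isomorphism $\varphi:\Lie N\to\Lie N'$ agrees with $\alpha$ on the centre.

\noindent\emph{(3)} The isomorphism $\alpha$ is itself Nash if and only if it sends semisimple elements to semisimple elements.
\end{proposition}
\begin{proof}
(1) In the notation of Lemma\,\ref{split}, take the product of $N$ and a vector group of dimension $\dim T_0$.

(2) Let $\fz$ and $\fz'$ be the centres of the two Lie algebras, and let $\fu\supseteq\fz$ be the Lie algebra of the unipotent radical of $N$. Let $K$ be the identity component of
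\[
\{(h,h')\in N\times N' \mid \alpha\circ\Ad(h)=\Ad(h')\circ\alpha\}.
\]
Then $\Lie K=\operatorname{graph}(\alpha)\oplus(0\times\fz')$. The projection $K\to N$ is onto, and the identity component of its kernel is unipotent. So the unipotent radical of $K$ has Lie algebra $\operatorname{graph}(\alpha|_\fu)\oplus(0\times\fz')$. The first summand is an ideal of $\Lie K$. By Fact\,\ref{structure}(2), it is the Lie algebra of a normal algebraic subgroup $U_1$ of $K$.

Let $M$ be a Levi subgroup of $K$. Then $\Lie K=\Lie(U_1M)\oplus(0\times\fz')$. Hence $\Lie(U_1M)$ is the graph of a homomorphism $\varphi$, which is Nash by Lemma\,\ref{graph}. The difference $\varphi-\alpha$ takes values in $\fz'$ and vanishes on $\fu$. If $\varphi(y)=0$ then $\alpha(y)\in\fz'$, so $y\in\fz\subseteq\fu$ and $\alpha(y)=\varphi(y)=0$. Thus $\varphi$ is bijective, as required.

(3) Isogenies preserve the Jordan decomposition, which gives one implication. For the other, take $\varphi$ as above and let $y$ be semisimple. Then $\varphi(y)$ and $\alpha(y)$ are semisimple, and their difference is central and nilpotent, so they are equal. Since $\Lie N$ is spanned by $\fu$ and the semisimple elements, $\alpha=\varphi$.
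\end{proof}

\section{Period matrices and theta charts}\label{Stheta}

In this section we construct the groups of the classification. We first describe their centres by periods (Lemmas\,\ref{normal} and \ref{abiso}), and then we compute a chart (Proposition\,\ref{chart}).

\begin{definition}
A \emph{datum} is a tuple $\D=(\fn,Y,P,Q,\eta)$ where, for some integers $r,p,q\geq0$:
\begin{itemize}
\item $\fn$ is an algebraic Lie algebra;
\item $Y$ is a real symmetric positive definite $r\times r$ matrix;
\item $P\in M_{p\times r}(\RR)$ and $Q\in M_{q\times r}(\RR)$;
\item $\eta:\RR^r\to\fz(\fn)$ is a linear map.
\end{itemize}
The integers $r,p,q$ are part of the datum. Its \emph{dimension} is $\dim\fn+r+p+q$.
\end{definition}

Put $\fw:=\fz(\fn)$ and $V_\D:=\fw\times\RR^r\times\RR^p\times\RR^q$, with coordinates $(w,x,s,t)$. Let $\fl$ be the subspace $x=0$, and let $\Lambda_\D:=\Lambda^+\oplus i\Lambda^-$, where
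\begin{align*}
\Lambda^+&:=\{(0,k,0,l)\mid k\in\ZZ^r,\ l\in\ZZ^q\},\\
\Lambda^-&:=\{(\eta k,\,Yk,\,Pk+l,\,QYk)\mid k\in\ZZ^r,\ l\in\ZZ^p\}.
\end{align*}
The conditions of Fact\,\ref{BCH} hold with $b(x,x')=x^\top Y^{-1}x'$. We obtain an abelian algebraic group $Z_\D$. Its maximal torus is $T_{p,q}:=\mathbb G_m^p\times\SO_2^q$, with Lie algebra $\ft=\RR^p\times\RR^q$ and exponential map $(s,t)\mapsto(e^{2\pi s},e^{2\pi it})$.

\begin{lemma}\label{normal}
Let $\fn$ be an algebraic Lie algebra, and let $Z$ be an abelian algebraic group with quadruple $(V,\fl,\fw,\Lambda)$, where $\fw=\fz(\fn)$. Then there are a datum $\D=(\fn,Y,P,Q,\eta)$ and a Nash isomorphism $V\to V_\D$ which is the identity on $\fw$.
\end{lemma}
\begin{proof}
Since $\Lambda$ is invariant, $\QQ\Lambda=M^+\oplus iM^-$ for some $\QQ$-subspaces $M^\pm$ of $V$. Choose $\QQ$-bases of $M^-\cap\fl$ and $M^+\cap\fl$, with $p$ and $q$ elements respectively. By (a), together they form a basis of a complement of $\fw$ in $\fl$.

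By (b), the images of $M^+$ and $M^-$ are $\QQ$-forms of $V/\fl$, and $b$ puts them in duality over $\QQ$. Choose $e_1,\dots,e_r\in M^+$ and $e_1^*,\dots,e_r^*\in M^-$ whose images are dual bases. The $e_j$ and the two bases chosen before identify $V$ with $\fw\times\RR^r\times\RR^p\times\RR^q$, so that
\[
M^+=0\times\QQ^r\times0\times\QQ^q,\qquad M^-\cap\fl=0\times0\times\QQ^p\times0.
\]
The $x$-coordinates of the $e_j^*$ are the columns of the inverse $Y$ of the Gram matrix of the images of the $e_j$. This $Y$ is symmetric and positive definite. We define $\eta$, $P$ and $Q$ by $\sum_jk_je_j^*=(\eta k,Yk,Pk,QYk)$. Then $\QQ\Lambda=\QQ\Lambda_\D$, and we conclude by \eqref{abcrit}.
\end{proof}

Given two data $\D$ and $\D'$ with the same $r,p,q$, we consider the system
\begin{equation}\label{system}
\begin{gathered}
Y'B=AY,\qquad \eta'B=\varphi\eta,\\
P'B-C_1P\in M_{p\times r}(\QQ),\qquad Q'A-C_2Q\in M_{q\times r}(\QQ).
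\end{gathered}
\end{equation}
Its unknowns are a map $\varphi$ and matrices $A,B\in\GL_r(\QQ)$, $C_1\in\GL_p(\QQ)$ and $C_2\in\GL_q(\QQ)$.

\begin{lemma}\label{abiso}
A Nash isomorphism $V_\D\to V_{\D'}$ can exist only if $(r,p,q)=(r',p',q')$. In that case the Nash isomorphisms are the maps
\[
(w,x,s,t)\mapsto\big(\varphi w,\ Ax,\ C_1s,\ C_2t+(Q'A-C_2Q)x\big),
\]
where $\varphi:\fw\to\fw'$ is a linear isomorphism and $(\varphi,A,B,C_1,C_2)$ solves \eqref{system}.
\end{lemma}
\begin{proof}
A real linear isomorphism $\beta$ satisfies \eqref{abcrit} if and only if it sends $\fw$, $\fl$, $\QQ\Lambda^+$ and $\QQ\Lambda^-$ onto the corresponding objects of $\D'$. The conditions on $\fw$, $\fl$, $\QQ\Lambda^+$ and $\QQ\Lambda^-\cap\fl$ say exactly that $(r,p,q)=(r',p',q')$ and
\[
\beta(w,x,s,t)=(\varphi w,\ Ax,\ C_1s,\ C_2t+E_2x),
\]
with $\varphi$ bijective, $A,C_1,C_2$ rational and invertible, and $E_2$ rational. Such a map sends $(\eta k,Yk,Pk,QYk)$ to
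\[
\big(\varphi\eta k,\ AYk,\ C_1Pk,\ (C_2Q+E_2)Yk\big).
\]
This vector lies in $\QQ\Lambda'^-$ for every $k\in\QQ^r$ if and only if there are rational matrices $B$ and $E_1$ with
\[
\varphi\eta=\eta'B,\quad AY=Y'B,\quad C_1P+E_1=P'B,\quad (C_2Q+E_2)Y=Q'Y'B.
\]
By the second equation $B$ is invertible, and the last one becomes $E_2=Q'A-C_2Q$. Finally, $\QQ\Lambda^-$ and $\QQ\Lambda'^-$ have the same dimension, so the inclusion $\beta(\QQ\Lambda^-)\subseteq\QQ\Lambda'^-$ is an equality.
\end{proof}

We now add the linear part. Choose a linear group $N$ with unipotent centre and Lie algebra $\fn$. The arguments below apply to every choice, so Theorem\,\ref{main}(II) will show that the choice does not matter. The vector group $W=Z(N)^0$ is a central subgroup of both $N$ and $Z_\D$, and we put
\[
H_\D:=(N\times Z_\D)/\{(w,w^{-1})\mid w\in W\}.
\]
Let $\bar h$ denote the image of $h\in\widetilde N$ in $N(\RR)$. The homomorphism
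\[
\widetilde N\times\RR^r\times\RR^p\times\RR^q\to H_\D(\RR)^0:(h,x,s,t)\mapsto[\bar h,\exp(0,x,s,t)]
\]
is bijective on Lie algebras, so it is the universal covering. We denote by $G(\D)$ the Lie group $\widetilde N\times\RR^{r+p+q}$ with the resulting locally Nash structure.

To describe this structure directly we use the theta function
\[
\theta(x):=\sum_{k\in\ZZ^r}\exp(-\pi k^\top Yk+2\pi i\,k^\top x),\qquad x\in\CC^r.
\]
By Poisson summation, $\theta$ is positive on $\RR^r$. Let $c$ be a point at which it attains its minimum on $\RR^r$. For $a\in\CC^r$ put
\[
\zeta(x):=\frac{\nabla\theta(x)}{2\pi\,\theta(x)},\qquad \psi(x):=\zeta(x+c)-\zeta(x),\qquad \sigma_a(x):=\frac{\theta(x+a)}{\theta(x)}.
\]
Let $P_j,Q_j\in\RR^r$ be the rows of $P$ and $Q$, written as columns. We define a map from $\widetilde N\times\RR^{r+p+q}$ to $N(\RR)\times\RR^{r+p+q}$ by
\begin{multline}\label{fD}
f_\D(h,x,s,t):=\Big(\bar h\exp\big(\eta\,\zeta(x)\big),\ \psi(x),\\
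\big(e^{2\pi s_j}\sigma_{P_j}(x)\big)_{j\leq p},\ \big(\Imag\,(e^{2\pi it_j}\sigma_{iYQ_j}(x))\big)_{j\leq q}\Big).
\end{multline}
For $r=0$ this is $(\bar h,e^{2\pi s},\sin2\pi t)$.

\begin{proposition}\label{chart}
Near the identity of $G(\D)$, the map $f_\D$ is a Nash diffeomorphism onto an open subset of $N(\RR)\times\RR^{r+p+q}$. Hence its translates define the locally Nash structure of $G(\D)$.
\end{proposition}
\begin{proof}
The function $\theta$ is $\ZZ^r$-periodic, and $\theta(x+iYk)=\exp(\pi k^\top Yk-2\pi ik^\top x)\theta(x)$ for $k\in\ZZ^r$. Thus
\[
\zeta(x+iYk)=\zeta(x)-ik,\qquad \sigma_a(x+iYk)=e^{-2\pi ik^\top a}\sigma_a(x).
\]
It follows that the meromorphic maps
\[
w+\eta\zeta(x),\qquad \psi(x),\qquad e^{2\pi s_j}\sigma_{P_j}(x),\qquad e^{\pm2\pi it_j}\sigma_{\pm iYQ_j}(x)
\]
are $\Lambda_\D$-periodic, so they are defined on $Z_\D(\CC)$.

We check that they are rational. The group $Z_\D$ is a principal bundle over an abelian variety, with structure group $L=W\times T_{p,q}$. Each coordinate $F$ of the maps above satisfies either $F(lz)=\chi(l)F(z)$ for a multiplicative character $\chi$ of $L_\CC$, or $F(lz)=F(z)+\chi(l)$ for an additive one. In the first case $F$ is a meromorphic section of an algebraic line bundle on the abelian variety. In the second case $(F,1)$ is a meromorphic section of an algebraic vector bundle of rank two. Such sections are rational by \cite{GAGA}.

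Now replace $\eta\zeta(x)$ by $w+\eta\zeta(x)$ in \eqref{fD}, and write the last coordinates as
\[
\tfrac1{2i}\big(e^{2\pi it_j}\sigma_{iYQ_j}(x)-e^{-2\pi it_j}\sigma_{-iYQ_j}(x)\big).
\]
We obtain a rational map on $N\times Z_\D$ which is defined over $\RR$, analytic at the identity, and invariant under the elements $(w,w^{-1})$. It descends to $H_\D$, and its pull-back to $G(\D)$ is $f_\D$. So $f_\D$ is Nash near the identity.

It remains to see that the differential of $f_\D$ at the identity is invertible. It is block triangular, and the blocks of $h$, $s$ and $t$ are invertible because $\theta$ is positive on $\RR^r\cup i\RR^r$. The block of $x$ is $(2\pi)^{-1}$ times the Hessian of $\log\theta$ at $c$ minus the same multiple of its Hessian at $0$. The first Hessian is positive semidefinite by the choice of $c$. The second is $-4\pi^2\theta(0)^{-1}\sum_k e^{-\pi k^\top Yk}kk^\top$, which is negative definite. So this block is positive definite, as required.
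\end{proof}

\section{The classification}\label{Smain}

We can now prove the main result. We identify a homomorphism of simply connected groups with its differential.

\begin{theorem}\label{main}
$(I)$ Every simply connected locally Nash group is isomorphic to $G(\D)$ for some datum $\D$, that is, to $\widetilde N\times\RR^{r+p+q}$ with the chart \eqref{fD}.

\smallskip
$(II)$ The groups $G(\D)$ and $G(\D')$ are isomorphic if and only if $(r,p,q)=(r',p',q')$ and the system \eqref{system} has a solution in which $\varphi:\fn\to\fn'$ is a Lie algebra isomorphism.

\smallskip
$(III)$ In that case the isomorphisms are exactly the maps
\[
(y,x,s,t)\mapsto\big(\varphi y,\ Ax,\ C_1s+\chi_1(y),\ C_2t+(Q'A-C_2Q)x+\chi_2(y)\big),
\]
where:

\noindent\emph{(i)} $(\varphi,A,B,C_1,C_2)$ is a solution as in $(II)$, and $\varphi$ sends semisimple elements of $\Lie N$ to semisimple elements of $\Lie N'$;

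\noindent\emph{(ii)} $\chi=(\chi_1,\chi_2):\fn\to\RR^p\times\RR^q$ is a rational multiple of the differential of a homomorphism $N\to T_{p,q}$.
\end{theorem}

\begin{proof}
$(I)$ By Fact\,\ref{HP} the group is some $\widetilde H$. Let $L:=H_\aff$ and $Z:=Z(H)^0$. Since $H=LZ$, the group $Z(L)^0$ is central in $H$, so it lies in $Z_\aff$. Conversely, $Z_\aff$ is a central subgroup of $L$. Thus $Z(L)^0=Z_\aff=W\times T_0$.

Take $N\subseteq L$ as in Lemma\,\ref{split}, and let $\fn:=\Lie N$. Then $\Lie H=\fn+\Lie Z$ and $\fn\cap\Lie Z=\fz(\fn)=\Lie W$. Therefore multiplication gives an isogeny
\[
(N\times Z)/\{(w,w^{-1})\mid w\in W\}\to H.
\]
Lemma\,\ref{normal} provides a datum $\D$ and a Nash isomorphism $\Lie Z\to V_\D$ which is the identity on $\Lie W$. Its product with the identity of $\fn$ passes to the quotients, and we get $\widetilde H\cong G(\D)$.

\smallskip
$(III)$ In $\Lie H_\D=\fn\times\RR^{r+p+q}$, the centre is $V_\D$, the Lie algebra of the subgroup $Z_\D$. The subalgebra $x=0$ is $\fn\times\ft$, the Lie algebra of $(H_\D)_\aff=N\times T_{p,q}$.

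Let $\alpha$ be a Nash isomorphism. It restricts to a Nash isomorphism $V_\D\to V_{\D'}$. So $(r,p,q)=(r',p',q')$, and the restriction has the form given in Lemma\,\ref{abiso}. In particular $\alpha(\ft)=\ft$ and $\alpha(\fw)=\fw'$. The map $\alpha$ also restricts to a Nash isomorphism $\fn\times\ft\to\fn'\times\ft$. Hence $\alpha|_\fn=(\varphi,\chi)$ for some Nash homomorphisms $\varphi:\fn\to\fn'$ and $\chi:\fn\to\ft$. The map $\varphi$ is bijective because $\alpha(\ft)=\ft$, and it extends $\alpha|_\fw$. By Proposition\,\ref{linear}(3), $\alpha$ has the stated form.

Conversely, assume (i) and (ii). Then $\varphi$ is Nash by Proposition\,\ref{linear}(3), and $\chi$ is Nash. Moreover $\chi$ vanishes on $\fw$, since a vector group has no nontrivial homomorphism to a torus. Let $\beta:V_\D\to V_{\D'}$ be the Nash isomorphism that Lemma\,\ref{abiso} attaches to $(\varphi|_\fw,A,B,C_1,C_2)$. The map
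\[
\fn\times V_\D\to\fn'\times V_{\D'}:(y,v)\mapsto(\varphi y,\ \beta v+\chi y)
\]
is a Nash isomorphism, and it sends $(w,-w)$ to $(\varphi w,-\varphi w)$ for $w\in\fw$. So it induces a Nash isomorphism $\Lie H_\D\to\Lie H_{\D'}$, which is the map in the statement.

\smallskip
$(II)$ We have just seen that the condition is necessary. Conversely, \eqref{system} involves only the restriction of $\varphi$ to the centre. By Proposition\,\ref{linear}(2) we may therefore assume that $\varphi$ is Nash, and then $(III)$ with $\chi=0$ gives an isomorphism.
\end{proof}

\begin{remark}
(1) The abelian groups of dimension two are recovered as follows. For $r=0$ we get the products of $\id$, $\exp$ and $\sin$. For $r=1$ and $Y=a$, exactly one of $\eta$, $P$, $Q$ is present, and it is a real number. The cases $\eta\neq0$, $P\notin\QQ$ and $Q\notin\QQ$ are the types (2r), (3r) and (4r) of \cite{BVO}, whose parameter $\xi$ is $P$ or $aQ$ up to sign. The other cases are products. For $r=2$ we get the products of two elliptic groups and the type (5r). By $(III)$, their automorphism group is $\GL_2(\QQ)\cap Y\GL_2(\QQ)Y^{-1}$.

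(2) A connected locally Nash group is the quotient of its universal covering by a discrete central subgroup (see \cite[\S\,3]{BVOC}). So it is some $G(\D)/\Gamma$. Two such quotients are isomorphic if and only if one of the maps in $(III)$ carries $\Gamma$ onto $\Gamma'$.
\end{remark}

Next we fix a simply connected Lie group $G$, with Lie algebra $\fg$ and $\fz:=\fz(\fg)$. Put
\[
d(G):=\dim\,\fz/(\fz\cap[\fg,\fg]).
\]
A complement $\mathfrak c$ of $\fz\cap[\fg,\fg]$ in $\fz$ is a direct factor of $\fg$. So $\fg\cong\fg_0\times\RR^{d(G)}$, where $\fg_0:=\fg/\mathfrak c$ has no nonzero abelian direct factor. Any two complements are exchanged by an automorphism $\id+\lambda$, where $\lambda:\fg\to\fz\cap[\fg,\fg]$ vanishes on $[\fg,\fg]$. Hence $\fg_0$ is unique up to isomorphism.

\begin{corollary}\label{count}
If $\fg$ is not algebraic, then $G$ has no locally Nash group structure. If $\fg$ is algebraic, its structures are, up to isomorphism, the groups $G(\D)$ with
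\[
\fn=\fg_0\times\RR^m\qquad\text{and}\qquad m+r+p+q=d(G).
\]
There is exactly one if $d(G)=0$, and there are continuum many otherwise.
\end{corollary}
\begin{proof}
The Lie algebra $\fn\times\RR^{r+p+q}$ of $G(\D)$ is algebraic. If $\fg$ is algebraic then so is $\fg_0$, because by Proposition\,\ref{linear}(1) we can take $\mathfrak c$ to be the Lie algebra of a central vector subgroup. The description now follows from Theorem\,\ref{main} and the uniqueness of $\fg_0$. For $d(G)=0$ there is a single datum. Otherwise we can take $r=1$, and the class of $Y$ modulo $\QQ^*$ is an invariant.
\end{proof}

Let $\Aff$ be the group of maps $u\mapsto au+b$ with $a>0$, and let $\Heis$ be the three-dimensional Heisenberg group. By Corollary\,\ref{count}, $\Aff$ is the only group that must be added to the list of \cite{BVO} in dimension two.

\begin{corollary}\label{three}
Every simply connected three-dimensional locally Nash group belongs to exactly one of the following types. The last four are abelian, with $\fn=\RR^m$.

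\smallskip
\noindent\emph{(1)} The universal coverings of $\SL_2(\RR)$, $\SO_3(\RR)$ and $\RR^2\rtimes\SO_2(\RR)$, the group $\Heis$, and the groups $\RR^2\rtimes\RR_{>0}$ with action $a\cdot(u,v)=(au,a^\lambda v)$, where $\lambda\in\QQ$ and $0<|\lambda|\leq1$. No two of these are isomorphic.

\noindent\emph{(2)} The products $\Aff\times G_1$. The isomorphism class of the one-dimensional group $G_1$ is a complete invariant.

\noindent\emph{(3)} The ten products of three groups with charts $\id$, $\exp$ or $\sin$.

\noindent\emph{(4)} The groups with $r=1$ and $m+p+q=2$. Complete invariants are $(m,p,q)$, the class of $Y$ modulo $\QQ^*$, the rank of $\eta$, and the two $\QQ$-subspaces of $\RR/\QQ$ spanned by the entries of $P$ and by those of $Q$.

\noindent\emph{(5)} Three disjoint families with $r=2$, given by $Y$ and a row vector $\xi\in\RR^2$, which is $\eta$, $P$ or $Q$. Two groups in one family are isomorphic if and only if there are $A,B\in\GL_2(\QQ)$ with $Y'B=AY$ and, respectively,
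\[
\xi'B\in\RR^*\xi,\qquad \xi'B\in\QQ^*\xi+\QQ^2,\qquad \xi'A\in\QQ^*\xi+\QQ^2.
\]

\noindent\emph{(6)} The groups with $r=3$. The double coset $\GL_3(\QQ)\,Y\GL_3(\QQ)$ is a complete invariant.
\end{corollary}
\begin{proof}
A non-abelian real Lie algebra of dimension three is $\mathfrak{sl}_2$, $\mathfrak{so}_3$, or $\RR^2\rtimes\RR$ with $\RR$ acting by a matrix $X\neq0$. This matrix is determined up to conjugation and scaling. If $X$ is singular we get the Lie algebra of $\Heis$ or of $\Aff\times\RR$. If $X$ is invertible and the algebra is algebraic, then $\RR^2$ is the Lie algebra of the unipotent radical, and $X$ comes from a one-dimensional torus. So $X$ generates the rotations or is $\operatorname{diag}(1,\lambda)$ with $\lambda\in\QQ^*$, where $\lambda$ is determined up to inversion.

Now (1) and (2) follow from Corollary\,\ref{count} and Theorem\,\ref{main}(II). In case (2) we always have $\eta=0$, because $\Aff$ has trivial centre. Types (3)--(6) are Theorem\,\ref{main}(II) for abelian $\fn$ and $r=0,1,2,3$.
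\end{proof}

Dimension four is the first in which a non-abelian group need not be the product of an abelian group and a group with $d=0$. The datum with $\fn=\Lie\Heis$, $r=1$ and $\eta\neq0$ gives $\Heis\times\RR$ the chart $(u,v,w+\zeta(x),\psi(x))$, where $w$ is the central coordinate. This is not a product structure, since those have $\eta=0$.

\section{The complexity of the classification}\label{Scomplexity}

We now ask whether the system \eqref{system} can be replaced by simpler invariants. For equivalence relations $E$ and $F$ on standard Borel spaces, $E\leq_BF$ means that there is a Borel map $f$, called a \emph{reduction}, such that $xEy$ if and only if $f(x)Ff(y)$. We write $E<_BF$ if moreover $F\not\leq_BE$. The relation $E$ is \emph{smooth} if it reduces to equality on $\RR$.

We code a datum by the structure constants of $\fn$ on $\RR^k$, where $k=\dim\fn$, and by the entries of its four matrices. The algebraic structure constants form a Borel set. Indeed, for each $j$ it is a semialgebraic condition to be isomorphic to the Lie algebra of a subgroup of $\GL_j(\RR)$ defined by an equation of degree at most $j$. Let $\I_n$ be the relation $G(\D)\cong G(\D')$ on all data of dimension $n$. Let $\I(G)$ be the same relation on the data of Corollary\,\ref{count}. Thus $\I(G)$ is the problem of classifying the locally Nash structures on $G$.

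\begin{theorem}\label{complexity}
Let $n\geq1$, and let $G$ be a simply connected Lie group whose Lie algebra is algebraic.

\smallskip
\noindent\emph{(1)} $\I(\RR^n)\leq_B\I(G)$ if and only if $n\leq d(G)$.

\noindent\emph{(2)} $\I(\RR^{n+1})\not\leq_B\I_n$. Moreover, $\I(\RR^n)<_B\I(\RR^{n+1})$ and $\I_n<_B\I_{n+1}$.

\noindent\emph{(3)} $\I(G)$ is smooth if and only if $d(G)=0$, and $\I(G)\leq_B\I(\RR)$ if and only if $d(G)\leq1$.

\noindent\emph{(4)} If $n\geq2$ and $G=\Heis^{n+1}\times\RR^n$, then $\I(\RR^n)<_B\I(G)$. In particular, $\I(G)$ is not bireducible with any $\I(\RR^j)$.
\end{theorem}

We will deduce the theorem from a rigidity property (Proposition\,\ref{rigid}). Let $S$ be the universal covering of $\SL_n(\RR)$, with projection $y\mapsto\bar y$, and let $\Gamma\leq S$ be the preimage of $\SL_n(\QQ)$. Null sets refer to Haar measure. Recall that a dense subgroup acts ergodically by left translations.

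\begin{fact}[{\cite[Thm.\,C and Prop.\,4.1]{DV}}]\label{DV}
Let $n\geq2$ and let $\Theta$ be a countable group. Let $c:\SL_n(\QQ)\times\SL_n(\RR)\to\Theta$ be a measurable cocycle, \emph{i.e.}, $c(\gamma\gamma',y)=c(\gamma,\gamma'y)c(\gamma',y)$ almost everywhere. Then there are a homomorphism $\delta:\Gamma\to\Theta$ and a measurable map $b:S\to\Theta$ such that
\[
c(\bar\gamma,\bar y)=b(\gamma y)^{-1}\delta(\gamma)b(y)
\]
for all $\gamma\in\Gamma$ and almost all $y\in S$.
\end{fact}

To use this, we express \eqref{system} through the action of a countable group. Fix $(k,r,p,q)$. Let $\mathcal X$ be the semialgebraic set of tuples $(\mu,Y,P,Q,\eta)$ in which $\mu$ is any Lie bracket on $\RR^k$, $Y\in\GL_r(\RR)$, and $P,Q,\eta$ are any real matrices of the appropriate sizes. Let $\Sigma$ be the algebraic group over $\QQ$ formed by the pairs
\[
\left(\begin{pmatrix}B&0\\E_1&C_1\end{pmatrix},\begin{pmatrix}A&0\\E_2&C_2\end{pmatrix}\right)\in\GL_{r+p}\times\GL_{r+q}.
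\]
The group $\Sigma(\RR)$ acts on $\mathcal X$ by
\[
(\mu,Y,P,Q,\eta)\mapsto\big(\mu,\ AYB^{-1},\ (E_1+C_1P)B^{-1},\ (E_2+C_2Q)A^{-1},\ \eta B^{-1}\big).
\]
This action commutes with the natural action of $\GL_k(\RR)$ on $(\mu,\eta)$. By definable choice \cite[Ch.\,6, \S\,1]{vdD}, the $\GL_k(\RR)$-orbits have a semialgebraic set of representatives $\Omega$. So $\Sigma(\RR)$ acts semialgebraically on $\Omega$, though perhaps not continuously. By Theorem\,\ref{main}(II), \emph{two data give isomorphic groups if and only if their images in $\Omega$ lie in the same $\Sigma(\QQ)$-orbit}.

\begin{lemma}\label{stab}
Let $\Delta$ be the stabiliser in $\Sigma(\QQ)$ of a point of $\Omega$, and let $J$ be its Zariski closure. Then $J(\QQ)\cap J(\RR)^0\subseteq\Delta\subseteq J(\QQ)$. In particular, only countably many groups $\Delta$ occur.
\end{lemma}
\begin{proof}
The stabiliser of the point in $\Sigma(\RR)$ is a semialgebraic subgroup. It has the same dimension as its Zariski closure, so it is open in the real points of that closure. Hence it contains $J(\RR)^0$, which gives the inclusions. There are countably many groups $J$, since they are defined over $\QQ$, and each quotient $J(\RR)/J(\RR)^0$ is finite.
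\end{proof}

\begin{proposition}\label{rigid}
Let $n\geq2$. Let $\Psi:\SL_n(\RR)\to\Omega$ be a Borel map such that $\Psi(\gamma y)\in\Sigma(\QQ)\Psi(y)$ for all $\gamma\in\SL_n(\QQ)$ and almost all $y$. Then there are a point $\omega\in\Omega$ and a homomorphism of algebraic groups $\rho:\SL_n\to\Sigma$, defined over $\QQ$, such that
\[
\Psi(y)\in\Sigma(\QQ)\,\rho(y)\,\omega\qquad\text{for almost all }y.
\]
\end{proposition}
\begin{proof}
By Lemma\,\ref{stab} and ergodicity, the conjugacy class of the stabiliser of $\Psi(y)$ in $\Sigma(\QQ)$ is almost everywhere constant. Moving $\Psi(y)$ by the first suitable element in an enumeration of $\Sigma(\QQ)$, we may assume that this stabiliser is almost everywhere a fixed group $\Delta$. Let $\Theta$ be the quotient by $\Delta$ of its normaliser in $\Sigma(\QQ)$. The equation $\Psi(\gamma y)=c(\gamma,y)\Psi(y)$ then defines a unique cocycle with values in $\Theta$. Take $\delta$ and $b$ as in Fact\,\ref{DV}, and put $\Psi'(y):=b(y)\Psi(\bar y)$ for $y\in S$. Then
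\begin{equation}\label{equiv}
\Psi'(\gamma y)=\delta(\gamma)\Psi'(y)\qquad\text{for all $\gamma\in\Gamma$ and almost all $y\in S$.}
\end{equation}

Let $J$ be the Zariski closure of $\Delta$, and let $\Sigma_1$ be the normaliser of $J$ in $\Sigma$. By Lemma\,\ref{stab}, the natural homomorphism $\kappa:\Theta\to(\Sigma_1/J)(\QQ)$ has finite kernel.

Let $\Gamma'\leq\Gamma$ be generated by the elements $\exp(te_{ij})$, where $t\in\QQ$, $i\neq j$ and the $e_{ij}$ are the matrix units. This group is dense in $S$, and it maps onto $\SL_n(\QQ)$ with central kernel. It is generated by divisible subgroups, so it has no proper subgroup of finite index. It is perfect, as one sees by taking commutators of the generators with lifts of diagonal matrices.

\medskip\noindent
\emph{Claim. There is a homomorphism $\rho_1:\SL_n\to\Sigma_1/J$, defined over $\QQ$, with $\kappa\delta(\gamma)=\rho_1(\bar\gamma)$ for all $\gamma\in\Gamma'$.}

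\smallskip\noindent
\emph{Proof of the claim.} We argue with elementary matrices, in the manner of \cite{Steinberg}. Let $M$ be the Zariski closure of $\{(\bar\gamma,\kappa\delta(\gamma))\mid\gamma\in\Gamma'\}$. It is defined over $\QQ$, connected and perfect.

Every homomorphism $\QQ\to\GL_e(\QQ)$ is polynomial. Indeed, its joint eigenvalues are homomorphisms from $\QQ$ to the multiplicative group of a number field, and so they are trivial. The image is therefore unipotent, and the logarithm of the homomorphism is $\QQ$-linear. In particular, $\kappa\delta(\exp(te_{ij}))$ is polynomial in $t$.

Let $O\subseteq\SL_n$ be the open set on which the leading principal minors do not vanish. Gaussian elimination writes a matrix in $O$ as a product of elementary matrices, in a fixed pattern, whose entries are regular functions on $O$. So there is a morphism $\tau:O\to\Sigma_1/J$ such that each element of $O(\QQ)$ has a lift $\gamma\in\Gamma'$ with $\kappa\delta(\gamma)=\tau(\bar\gamma)$. Any two lifts differ by a central element, and finitely many $\SL_n(\QQ)$-translates of $O$ cover $\SL_n$. Hence the image of $\Gamma'$ in $M$ lies in finitely many translates of $\operatorname{graph}(\tau)\cdot Z(M)$, and
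\[
\dim M\leq\dim\SL_n+\dim Z(M).
\]
The projection $M\to\SL_n$ is onto and trivial on $Z(M)^0$. By the inequality, $\Lie M$ is a central extension of $\mathfrak{sl}_n$. Being perfect, it is $\mathfrak{sl}_n$. Since $\SL_n$ is simply connected as an algebraic group, the projection is an isomorphism, and $M$ is the graph of the required $\rho_1$.\hfill$\Box$

\medskip
By Levi's theorem $d\rho_1$ lifts to $\Lie\Sigma_1$, so $\rho_1$ lifts to a homomorphism $\rho:\SL_n\to\Sigma_1$ over $\QQ$. The connected group $\rho(\SL_n(\RR))$ acts trivially on $J(\RR)/J(\RR)^0$. By Lemma\,\ref{stab}, $\rho(\SL_n(\QQ))$ therefore normalises $\Delta$. Thus $\delta$ and $\gamma\mapsto\rho(\bar\gamma)\Delta$ are two homomorphisms $\Gamma'\to\Theta$ that agree modulo the finite group $\ker\kappa$. They agree on a subgroup of finite index, and hence on $\Gamma'$. By \eqref{equiv}, the map $y\mapsto\rho(\bar y)^{-1}\Psi'(y)$ is $\Gamma'$-invariant. So it is almost everywhere equal to a constant $\omega$, as required.
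\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{complexity}}]
We begin with the reductions. In \eqref{system}, the existence of $C_1$ means that the rows of $P'B$ and of $P$ span the same $\QQ$-subspace of $(\RR/\QQ)^r$. So adding a zero row to $P$ reduces $\I_n$ to $\I_{n+1}$, and $\I(\RR^n)$ to $\I(\RR^{n+1})$. Also, the map
\[
(\RR^m,Y,P,Q,\eta)\mapsto(\fg_0\times\RR^m,Y,P,Q,(0,\eta))
\]
reduces $\I(\RR^{d(G)})$ to $\I(G)$. Indeed, on both sides the existence of $\varphi$ means that $\ker(\eta'B)=\ker\eta$.

\medskip\noindent
\emph{Claim. For $n\geq2$, no reduction of $\I(\RR^n)$ to isomorphism of data takes all its values among the data with $r,p,q<n$.}

\smallskip\noindent
\emph{Proof of the claim.} For $y\in\SL_n(\RR)$, let $\D(y)$ be the datum with $\fn=0$, $p=q=0$ and $Y=yy^\top$. For $\gamma\in\SL_n(\QQ)$ we have $G(\D(\gamma y))\cong G(\D(y))$, by taking $A=\gamma$ and $B=(\gamma^\top)^{-1}$. The $y$ that give a fixed isomorphism class form a countable union of cosets of $\SO_n(\RR)$, which is a null set.

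Suppose that $f$ is such a reduction. By ergodicity the integers $(k,r,p,q)$ of $f(\D(y))$ are almost everywhere constant, so Proposition\,\ref{rigid} applies to the image $\Psi(y)$ of $f(\D(y))$ in $\Omega$. The group $\Sigma$ is an extension of $\GL_r^2\times\GL_p\times\GL_q$ by a vector group. As $r,p,q<n$, the homomorphism $\rho$ is trivial. Thus almost all the groups $G(\D(y))$ are isomorphic, a contradiction.\hfill$\Box$

\medskip
This proves (2), and also (1) for $n\geq2$. For $n=1$ it suffices to recall that $\I(G)$ has a single class when $d(G)=0$.

(3) The relation $\I(\RR)$ consists of three isolated points and the orbit relation of $\QQ_{>0}$ on $\RR_{>0}$, which is ergodic. So it is not smooth. In view of (1), it only remains to show that $\I(G)\leq_B\I(\RR)$ when $d(G)=1$. Apart from three data, we then have $r=1$ and $p=q=0$, so $\Sigma(\QQ)$ is abelian. Orbit relations of Borel actions of countable abelian groups are hyperfinite \cite{GJ}. Every hyperfinite relation reduces to every non-smooth hyperfinite one \cite{DJK}, so we are done.

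(4) The automorphisms of $\fn:=(\Lie\Heis)^{n+1}$ act on its centre $\RR^{n+1}$ by monomial matrices. Indeed, the linear forms on the centre whose composition with the bracket has rank two are the nonzero multiples of the coordinates. Let $\iota$ be an isomorphism of $\RR^n$ onto the hyperplane of vectors with coordinate sum zero. A monomial matrix that preserves this hyperplane is a scalar multiple of a permutation matrix.

For $y\in\SL_n(\RR)$, let now $\D(y)$ be the datum with this $\fn$, with $p=q=0$, with $Y$ the identity of size $n$, and with $\eta=\iota y^{-1}$. Taking $A=B=\gamma$ we get $G(\D(\gamma y))\cong G(\D(y))$ for $\gamma\in\SL_n(\QQ)$. Each isomorphism class contains $\D(y)$ for only countably many $y$. Indeed, in the equation $\iota y'^{-1}B=\varphi\iota y^{-1}$ there are countably many choices for $B$ and for the permutation, and determinants fix the scalar up to sign.

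Suppose that $f$ reduces $\I(G)$ to $\I(\RR^n)$, and apply Proposition\,\ref{rigid} to $f(\D(y))$ as before. Here $k+r+p+q=n$. We check that the group $\{y\in\SL_n(\RR)\mid\rho(y)\omega=\omega\}$ has positive dimension. If $r=0$, then $\Sigma$ acts trivially. If $0<r<n$, then $\rho$ is trivial. If $r=n$, then $\Omega=\GL_n(\RR)$. In this case there is $g\in\Sigma(\QQ)$ such that the matrix $g\rho(y)\omega$ is symmetric for a set of $y$ of positive measure, and hence for all $y$. Its determinant is constant, since $\SL_n$ has no characters. So the orbit of $\omega$ has dimension at most $n(n+1)/2-1$, which is less than $n^2-1$.

By Fubini's theorem, a conull set meets some coset of this group in an uncountable set. So uncountably many $y$ give isomorphic groups $G(f(\D(y)))$, and hence isomorphic groups $G(\D(y))$. This is a contradiction. The remaining assertions of (4) follow from (1), since $d(G)=n$.
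\end{proof}

By (1), $\I(G)\leq_B\I(G')$ implies $d(G)\leq d(G')$. By (4) the converse fails. We have not determined the reducibility order among all the groups with a given value $d\geq2$.

\section{Consequences for real algebraic groups}\label{Salg}

Say that $H$ and $H'$ are \emph{isogenous} if some algebraic group admits isogenies, defined over $\RR$, onto both. By Lemma\,\ref{graph}, this happens exactly when $\widetilde H\cong\widetilde{H'}$. So our results extend the classification of two-dimensional abelian algebraic groups in \cite[\S\,7]{BVO}.

\begin{corollary}
\emph{(1)} Every connected algebraic group defined over $\RR$ is isogenous to some $H_\D$. Two groups $H_\D$ and $H_{\D'}$ are isogenous if and only if the condition of Theorem\,\emph{\ref{main}(II)} holds.

\noindent\emph{(2)} Such a group is determined up to isogeny by its Lie algebra $\fg$ if and only if $\fz(\fg)\subseteq[\fg,\fg]$.

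\noindent\emph{(3)} For $n\geq1$, with groups coded by their data, isogeny of real abelian varieties of dimension $n+1$ is not Borel reducible to isogeny of connected real algebraic groups of dimension $n$.
\end{corollary}
\begin{proof}
Parts (1) and (2) restate Theorem\,\ref{main} and Corollary\,\ref{count}. For (3), note that the claim in the proof of Theorem\,\ref{complexity} only evaluates the reduction at data with $\fn=0$ and $p=q=0$. For these, $H_\D$ is an abelian variety.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.\,Adams and A.S.\,Kechris, Linear algebraic groups and countable Borel equivalence relations, \emph{J. Amer. Math. Soc.} 13 (2000), 909--943.

\bibitem{BCH} Y.\,Bao, Y.\,Chen and W.\,Hu, Classification of connected commutative locally Nash groups, arXiv:2012.07090.

\bibitem{BVOC} E.\,Baro, J.\,de Vicente and M.\,Otero, Locally $\mathbb C$-Nash groups, arXiv:1707.08171.

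\bibitem{BVO} E.\,Baro, J.\,de Vicente and M.\,Otero, Two-dimensional locally $\mathbb K$-Nash groups, arXiv:1711.00806.

\bibitem{Brion} M.\,Brion, Anti-affine algebraic groups, \emph{J. Algebra} 321 (2009), 934--952.

\bibitem{Calderoni} F.\,Calderoni, Rotation equivalence and cocycle superrigidity, arXiv:2203.05135.

\bibitem{DJK} R.\,Dougherty, S.\,Jackson and A.S.\,Kechris, The structure of hyperfinite Borel equivalence relations, \emph{Trans. Amer. Math. Soc.} 341 (1994), 193--225.

\bibitem{vdD} L.\,van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{DV} D.\,Drimbe and S.\,Vaes, Superrigidity for dense subgroups of Lie groups and their actions on homogeneous spaces, \emph{Math. Ann.} 386 (2023); arXiv:2107.06159.

\bibitem{GJ} S.\,Gao and S.\,Jackson, Countable abelian group actions and hyperfinite equivalence relations, \emph{Invent. Math.} 201 (2015), 309--383.

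\bibitem{Hochschild} G.\,Hochschild, Note on algebraic Lie algebras, \emph{Proc. Amer. Math. Soc.} 29 (1971), 10--16.

\bibitem{HP} E.\,Hrushovski and A.\,Pillay, Groups definable in local fields and pseudo-finite fields, \emph{Israel J. Math.} 85 (1994), 203--262.

\bibitem{HP2} E.\,Hrushovski and A.\,Pillay, Affine Nash groups over real closed fields, \emph{Confluentes Math.} 3 (2011), 577--585.

\bibitem{MS} J.J.\,Madden and C.M.\,Stanton, One-dimensional Nash groups, \emph{Pacific J. Math.} 154 (1992), 331--344.

\bibitem{Mostow} G.D.\,Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{Rosenlicht} M.\,Rosenlicht, Some basic theorems on algebraic groups, \emph{Amer. J. Math.} 78 (1956), 401--443.

\bibitem{SS} C.\,Sancho de Salas and F.\,Sancho de Salas, Principal bundles, quasi-abelian varieties and structure of algebraic groups, \emph{J. Algebra} 322 (2009), 2751--2772.

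\bibitem{GAGA} J.-P.\,Serre, G\'eom\'etrie alg\'ebrique et g\'eom\'etrie analytique, \emph{Ann. Inst. Fourier} 6 (1956), 1--42.

\bibitem{Severi} F.\,Severi, \emph{Funzioni quasi abeliane}, Pontificia Academia Scientiarum, 1947.

\bibitem{Shiota} M.\,Shiota, \emph{Nash manifolds}, Lecture Notes in Math. 1269, Springer, 1987.

\bibitem{Steinberg} R.\,Steinberg, Some consequences of the elementary relations in $\SL_n$, \emph{Contemp. Math.} 45 (1985), 335--350.

\bibitem{Thomas} S.\,Thomas, The classification problem for torsion-free abelian groups of finite rank, \emph{J. Amer. Math. Soc.} 16 (2003), 233--258.

\end{thebibliography}
\end{document}
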